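\documentclass[journal,onecolumn,12pt]{IEEEtran}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[noadjust]{cite}

\newcommand{\fq}{{\mathbb F}_{q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\CD}{{\mathcal C}_{\overline{\Delta}^{c}}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\wh}{\widehat}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Tr}{{\rm Tr}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\begin{document}
\title{Exact conditions for the optimality of linear codes from simplicial complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hu, Xu, Li, Zeng, Wang and Tang gave a sufficient condition for the projective code defined by the complement of a simplicial complex of $\fq^m$ to be distance-optimal. We prove that, under their hypotheses, this condition is also necessary for every $q$ and $m$, unless the complex has exactly two maximal elements. For two maximal elements it is not necessary. In that case we find distance-optimal codes that the Griesmer bound cannot detect, and for each $m$ we decide optimality for all but $O_q(\log^4m)$ choices of the parameters. The main tools are a stability theorem for codes near the Griesmer bound and an inequality for the digit sums of their weights. They give the exact minimum length of a linear code in a range where the Griesmer defect is unbounded, and this range is asymptotically best possible. An optimality criterion with no assumption on the maximal elements follows.
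\end{abstract}

\section{Introduction}

Let $q$ be a power of a prime $p$. An $[n,k,d]$ code is a $k$-dimensional subspace of $\fq^n$ with minimum Hamming distance $d$. It is \emph{distance-optimal} if no linear code of the same length and dimension has a larger minimum distance. Let $n_q(k,d)$ be the least length of a $k$-dimensional code of minimum distance at least $d$. The Griesmer bound \cite{Gri,SS} states that
\[n_q(k,d)\ge g(k,d):=\sum_{i=0}^{k-1}\lceil d/q^i\rceil ,\]
and $n-g(k,d)$ is called the Griesmer defect of an $[n,k,d]$ code. In particular, a code with $n<g(k,d+1)$ is distance-optimal.

Chang and Hyun \cite{CH} introduced simplicial complexes into the construction of codes. Hyun, Lee and Lee \cite{HLL} obtained optimal binary codes from complexes with any number of maximal elements. Hu et al.\ \cite{Hu} extended this to all $q$. When every maximal element of $\Delta$ has a coordinate of its own and the complex is not too large, their main theorem gives the parameters and weights of the code $\CD$, says when it meets the Griesmer bound, and turns $n<g(m,d+1)$ into an explicit sufficient condition for distance-optimality. Later work treats other alphabets \cite{CXH,DHL} and other arrangements of deleted subspaces \cite{Chen,WCW}; see also the survey \cite{WLH}. The usual test for optimality in this literature is the Griesmer bound, which gives no information when $n\ge g(k,d+1)$.

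\emph{Question}: Exactly which of the codes $\CD$ are distance-optimal?

Under the hypotheses of \cite{Hu}, we answer this completely when the number $h$ of maximal elements is not $2$: the condition of \cite{Hu} is necessary and sufficient (Theorem \ref{thm-main}). For $h=2$ the answer is different (Theorem \ref{thm-two}), and it needs a lower bound on $n_q(m,d)$ stronger than Griesmer's. We show that a code near the Griesmer bound with $d\le q^{m-1}$ has the structure of a Solomon--Stiffler code, in a slightly extended sense, up to few columns (Theorem \ref{thm-stab}). From this we determine $n_q(m,d)$ in a range where the defect can be linear in $m$ (Theorem \ref{thm-length}). That result applies to all linear codes, and so also to complexes outside the hypotheses of \cite{Hu} (Corollary \ref{cor-all}). The new lower bounds have content only when $m$ is large in terms of $q$. A thin set of parameters with $h=2$ remains open (Remark \ref{rem-open}).

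Section \ref{sec2} fixes notation and proves the digit inequality. Section \ref{sec3} treats $h\ne2$. Section \ref{sec4} proves the stability theorem and the formula for $n_q(m,d)$, and Section \ref{sec5} treats $h=2$. Section \ref{sec6} relates the results to earlier ones, and Section \ref{sec7} concludes.

\section{Preliminaries}\label{sec2}

Throughout, $m\ge2$, $V=\fq^m$ and $[m]=\{1,\dots,m\}$. A \emph{point} is a one-dimensional subspace of $V$. We write $\one_S$ for the indicator function of $S$ and $\ell(N)$ for the sum of the base-$q$ digits of $N$. Thus $\ell(N)$ is the least number of powers of $q$ with sum $N$.

\subsection{Codes as Positive Definite Functions}

Let $\psi$ be the canonical additive character of $\fq$, and put $\wh F(\xi)=\sum_{x\in V}F(x)\psi(\xi\cdot x)$. For every subspace $W$,
\begin{equation}\label{eq-poisson}
\frac1{|W^\perp|}\sum_{\xi\in W^\perp}\wh F(\xi)=\sum_{x\in W}F(x).
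\end{equation}
Call $F:V\to\Z$ \emph{invariant} if $F(\mu x)=F(x)$ for all $\mu\in\fq^*$. Writing $F(P)$ for its value on the nonzero vectors of a point $P$, we then have
\begin{equation}\label{eq-inv}
\wh F(\xi)=\wh F(0)-q\sum_{P:\ \xi\notin P^\perp}F(P).
\end{equation}
An invariant $F$ is \emph{admissible} if $\wh F\ge0$ and $F(x)\le1$ for all $x\ne0$.

\begin{lem}\label{lem-dict}
Let $1\le d\le q^{m-1}$, and put
\begin{equation}\label{eq-Drho}
D=q^m-qd,\qquad \rho=(q-1)n-qd+1 .
\end{equation}
An $[n,m,\ge d]$ code exists if and only if there is an admissible $F$ with $F(0)=\rho$ and $\wh F(0)=D$.
\end{lem}
\begin{proof}
We may restrict to generator matrices without zero columns. If $\nu(P)$ columns lie on the point $P$, put $F(P)=1-\nu(P)$ and $F(0)=\rho$. Every invariant function with $F(0)=\rho$ and $F\le1$ elsewhere arises in this way from a matrix with $m$ rows. The equation $\wh F(0)=D$ says that there are $n$ columns. By \eqref{eq-inv}, we then have $\wh F(\xi)=q(w-d)$ for $\xi\ne0$, where $w$ is the weight of the codeword given by $\xi$.
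\end{proof}

By \cite[Lemma 2]{Hu}, $(q-1)g(m,d)=qd-1+\ell(D)$. So the Griesmer bound reads $\rho\ge\ell(D)$.

\subsection{Simplicial Complexes and Their Codes}

Following \cite{Hu}, a \emph{simplicial complex} $\Delta\subseteq V$ is a union of coordinate subspaces. We assume $\{0\}\ne\Delta\ne V$. The supports of the vectors of $\Delta$ are its \emph{faces}. The maximal faces $A_1,\dots,A_h$ are the supports of its maximal elements, and we order them so that the sizes $a_i=|A_i|$ satisfy $a_1\le\dots\le a_h$. The code $\CD$ is generated by a matrix with one column from each point outside $\Delta$.

If $\xi$ has support $U$, then summing over the vectors with a given support shows that $\wh{\one}_\Delta(\xi)$ equals
\[\Phi(U)=\sum_{A\text{ a face}}(-1)^{|A\cap U|}(q-1)^{|A\setminus U|}.\]
For $q=2$ this is the generating function of \cite{CH}. By \eqref{eq-inv}, each of the $(q-1)^{|U|}$ vectors with support $U\ne\emptyset$ gives a codeword of weight $(q^m-|\Delta|+\Phi(U))/q$. Put
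\[T=\frac{|\Delta|-\min_U\Phi(U)}{q},\qquad \rho_\Delta=qT-|\Delta|+1 .\]
If $T<q^{m-1}$, then $\CD$ has parameters $[(q^m-|\Delta|)/(q-1),\,m,\,q^{m-1}-T]$. A code of the same length and dimension with larger minimum distance corresponds in \eqref{eq-Drho} to
\begin{equation}\label{eq-comp}
D=qT-q,\qquad \rho=\rho_\Delta-q .
\end{equation}
The hypotheses of \cite[Theorem 1]{Hu} are
\begin{equation}\tag{H}\label{H}
A_i\not\subseteq\bigcup_{j\ne i}A_j\quad(1\le i\le h),\qquad \sum_{i=1}^hq^{a_i}<q^m .
\end{equation}
Under \eqref{H}, part 1) of that theorem gives $T=\sum_iq^{a_i-1}$.

\subsection{The Solomon--Stiffler Construction}

Let $D<q^m$ be a positive multiple of $q$. A \emph{packing} of $D$ is an expression
\[D=q^{u_1}+\dots+q^{u_r},\qquad u_1\ge\dots\ge u_r\ge1,\]
with $u_1+u_2\le m$ if $r\ge2$. Let $\ell_m(D)$ be the least number of terms in a packing. Then $\ell_m(D)\ge\ell(D)$, with equality exactly when the base-$q$ expansion is a packing. This is Belov's condition \cite{BLS,Hill}. The next lemma is the standard construction of \cite{SS,BLS}.

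\begin{lem}\label{lem-SS}
Use the notation \eqref{eq-Drho}. Suppose that $D$ has a packing with $r\le q^u+1$ terms, where $u=\max(u_1,\lceil m/2\rceil)$. Then an $[n,m,\ge d]$ code exists whenever $\rho\ge r$. In particular, $n_q(m,d)=g(m,d)$ if $\ell_m(D)=\ell(D)$.
\end{lem}
\begin{proof}
Write $V=\F_{q^u}\oplus W$ with $W\subseteq\F_{q^u}$ of dimension $m-u$. The subspace $\F_{q^u}\oplus0$ and the $q^u$ subspaces $\{(\gamma w,w):w\in W\}$, $\gamma\in\F_{q^u}$, meet pairwise in $\{0\}$. Since $u_i\le m-u$ for $i\ge2$, we can choose subspaces $U_i$ of dimension $u_i$ in distinct members of this family. Apply Lemma \ref{lem-dict} to $\sum_i\one_{U_i}$, and append columns if $\rho>r$. For the last assertion, note that $\ell(D)\le(q-1)u_1\le q^u$.
\end{proof}

\subsection{An Auxiliary Result on Digit Sums}

For $S=V$ and the value $\wh F(0)$, part 1) of the next lemma gives the Griesmer bound. We shall need it for the other values, where it says that $\ell(w-d)\le\rho$ for every nonzero weight $w$. The proof uses the polynomial method for affine covers \cite{Jam,BS,Bru}. The expansion \eqref{eq-null} is the Nullstellensatz with multiplicities of Ball and Serra \cite{BaS}.

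\begin{lem}\label{lem-digit}
Let $F$ be invariant with $q\mid\wh F(0)$. Let $S\subseteq V$ be an affine subspace of dimension $k\ge1$, let $\xi\in S$, and let $r$ be the mean of $\wh F$ on $S$.
\begin{enumerate}
\item[1)] If $\wh F\ge0$ on $S$, then $\wh F(\xi)$ is a sum of at most $r$ numbers from $\{q,q^2,\dots,q^k\}$, with repetitions allowed.
\item[2)] If $\wh F\ge0$ on $S\setminus\{\xi\}$ and $-q^\lambda\le\wh F(\xi)<0$ for an integer $\lambda\le k$, then $r\ge(q-1)(k-\lambda)-1$.
\end{enumerate}
\end{lem}
\begin{proof}
Identify $S$ with $\fq^k$ so that $\xi=0$. Let $\Lambda$ be the set of integer combinations of indicator functions of affine hyperplanes of $\fq^k$. The constant $1$ is the sum over a parallel class, so $J=\wh F/q$ lies in $\Lambda$ by \eqref{eq-inv}.

1). We prove the assertion for $qJ$, where $J$ is any nonnegative member of $\Lambda$ with mean $r/q$. The coefficients of $J$ sum to $r$. After adding $t$ suitable parallel classes, $J+t$ is a sum of $qt+r$ hyperplane indicators. Let $Q(X_1,\dots,X_k)$ be the product of the equations of these hyperplanes. It has degree $qt+r$ and vanishes to order at least $t$ at every element of $\fq^k$.

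Put $Y_i=X_i^q-X_i$. Repeated division gives $Q=\sum_eQ_eY^e$, summed over exponent vectors $e$, where $Q_e$ has degree less than $q$ in each variable and $\deg Q_e+q|e|\le qt+r$. Take $e_0$ with $Q_{e_0}\ne0$ and $|e_0|$ least, and take $x\in\fq^k$ with $Q_{e_0}(x)\ne0$. The lowest homogeneous part of $Q(x+X)$ is $\pm\sum_{|e|=|e_0|}Q_e(x)X^e$, so $|e_0|\ge t$. Regrouping gives
\begin{equation}\label{eq-null}
Q=\sum_{|e|=t}R_eY^e,\qquad \deg R_e\le r .
\end{equation}
Let $\alpha_1,\dots,\alpha_k$ be a basis of $\F_{q^k}$ over $\fq$. Substitute for $X_i$ the polynomial $\Tr(\alpha_iz)=\sum_{j<k}(\alpha_iz)^{q^j}$. Then $Y_i$ becomes $\alpha_i(z^{q^k}-z)$, and so $Q$ becomes
\[(z^{q^k}-z)^t\,R(z,z^q,\dots,z^{q^{k-1}}),\qquad \deg R\le r .\]
Each linear factor of $Q$ becomes $\Tr(\alpha z)+\gamma$ with $\alpha\ne0$. This has a simple zero at $z=0$ if the hyperplane contains $0$, and does not vanish there otherwise. Hence $R(z,z^q,\dots,z^{q^{k-1}})$ has order exactly $J(0)$ at $0$. Every exponent occurring in this polynomial is a sum of at most $r$ numbers from $\{1,q,\dots,q^{k-1}\}$. Multiplying by $q$ proves 1).

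2). The function $q^{k-1}\one_{\{0\}}$ is the sum over all hyperplanes through $0$ minus a constant, so it lies in $\Lambda$. Applying the above to $J+q^{k-1}\one_{\{0\}}$ gives $r+1\ge\ell(q^k+\wh F(\xi))$. The digits of $q^k+\wh F(\xi)$ in positions $\lambda,\dots,k-1$ all equal $q-1$, and 2) follows.
\end{proof}

\section{Distance-optimal codes from general simplicial complexes}\label{sec3}

\begin{thm}\label{thm-main}
Let $\Delta$ satisfy \eqref{H}. Suppose that $h\ne2$, or that $h=2$ and $a_1+a_2\le m+1$. Then $\CD$ is distance-optimal if and only if
\begin{equation}\label{eq-cond}
\rho_\Delta<\ell(T-1)+q .
\end{equation}
If $h\ge3$ and $a_2+\dots+a_h\ge m$, then $\CD$ is not distance-optimal.
\end{thm}
\begin{proof}
Let $D=qT-q$, so that $\ell(D)=\ell(T-1)$. By \eqref{eq-comp} and the Griesmer bound, \eqref{eq-cond} is sufficient. It holds when $h=1$, since then $\rho_\Delta=1$. By Lemma \ref{lem-SS}, it is necessary whenever the base-$q$ expansion of $D$ is a packing.

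For $h\ge2$, this expansion consists of that of $q^{a_1}-q$, whose exponents are below $a_1$, and that of $\sum_{i\ge2}q^{a_i}$, whose exponents are at least $a_1$. It is therefore a packing if $h=2$ and $a_1+a_2\le m+1$. From now on let $h\ge3$.

\emph{Case 1: $a_2+\dots+a_h<m$.} We reach the expansion of $\sum_{i\ge2}q^{a_i}$ by carries. A carry replaces $q$ equal exponents $e\ge a_1$ by one exponent $e+1$. This lowers the sum of the exponents by $(q-1)e-1\ge a_1-1\ge0$. If at least two terms remain, the two largest exponents have sum less than $m$. If only one term $q^e$ remains, then a carry has occurred, because $h\ge3$, and so $e+(a_1-1)<m$. In both cases the expansion of $D$ is a packing.

\emph{Case 2: $a_2+\dots+a_h\ge m$.} We construct a better code; \eqref{eq-cond} then fails too, as it is sufficient. Put $u=\max(a_h,\lceil m/2\rceil)$ and $c=m-u$. For $i<h$ put $a_i'=\min(a_i,c)$ and $t_i=a_i-a_i'$. If $u>a_h$, all $t_i$ vanish. If $u=a_h$, then $t_i=\max(0,a_i+a_h-m)$. In either case $t_i\le|A_i\cap A_h|$.

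Keep the term $q^{a_h}$, split each other $q^{a_i}$ into $q^{t_i}$ copies of $q^{a_i'}$, and replace one copy of $q^{a_1'}$ by the expansion of $q^{a_1'}-q$. This gives a packing of $D$ with
\[r=1+\sum_{i<h}q^{t_i}+(q-1)a_1'-q\]
terms. By \eqref{H}, $h-1\le m-a_h$. If $u=a_h$, then $r-1\le cq^{u-c}+(q-1)c\le qc\,q^{u-c}\le q^u$. If $u>a_h$, then $r-1\le m+(q-2)a_h\le qu\le q^u$. So Lemma \ref{lem-SS} applies, and it remains to prove $r\le\rho_\Delta-q$.

Let $V_i$ be the coordinate subspace on $A_i$, and let $o_i=|A_i\cap\bigcup_{j>i}A_j|$. The set $V_i\cap\bigcup_{j>i}V_j$ contains a coordinate subspace of dimension $t_i$ and $o_i-t_i$ further coordinate axes. Hence
\[\rho_\Delta=1+\sum_{i<h}\Big|V_i\cap\bigcup_{j>i}V_j\Big|\ge1+\sum_{i<h}\big(q^{t_i}+(q-1)(o_i-t_i)\big).\]
Since $\sum_{i<h}o_i=\sum_{i\le h}a_i-|\bigcup_iA_i|\ge\sum_{i\le h}a_i-m$, we obtain
\[\rho_\Delta-q-r\ge(q-1)\Big(a_h+\sum_{1<i<h}a_i'-m\Big).\]
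If $a_i'=a_i$ for all $1<i<h$, the right side is nonnegative by the assumption of this case. Otherwise $u=a_h$ and one of these $a_i'$ equals $m-a_h$, so it is again nonnegative.
\end{proof}

\begin{remark}
Let $q^{v(T)}$ be the largest power of $q$ dividing $T$. Then $\ell(T-1)=\ell(T)-1+(q-1)v(T)$. Thus \eqref{eq-cond} is exactly the condition $|\Delta|-1+(q-1)(v(T)+1)>qT-\ell(T)$ of \cite[Theorem 1]{Hu}.
\end{remark}

\begin{example}
The binary $[3770,12,1872]$ code in \cite{Hu} has $(a_1,a_2,a_3)=(5,6,8)$, so it is not distance-optimal. The proof uses the packing $350=256+5\cdot16+8+4+2$ and gives a $[3754,12,\ge1873]$ code.
\end{example}

\section{Optimal linear codes beyond the Griesmer bound}\label{sec4}

\subsection{A Stability Theorem}

In this subsection $M$ is an integer larger than a suitable absolute constant. Given Euclidean vectors $v_x$, a \emph{clique} is a set of exactly $M^{10}$ indices such that $\ip{v_x}{v_y}=1$ for any two of them.

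The next lemma is an analogue of the clique theorem of Jin, Milojevi\'c, Tomon and Zhang \cite{JMTZ}, from whom we borrow the use of entrywise powers and low-rank approximation. Our bound is weaker than theirs, but it permits negative entries. These occur because a competing code may have repeated columns.

\begin{lem}\label{lem-clique}
There is an absolute constant $C_0$ with the following property. Let $(v_x)_{x\in X}$ be vectors with $\|v_x\|^2=\rho$, where $1\le\rho\le M$, such that $\ip{v_x}{v_y}$ is an integer at most $1$ for $x\ne y$. Suppose that some $w$ with $\|w\|^2\le M$ satisfies $\ip{w}{v_x}\ge1$ for all $x$. If $|X|\ge\exp(C_0\log^3M)$, then $X$ contains a clique.
\end{lem}
\begin{proof}
Write $\Gamma_{xy}=\ip{v_x}{v_y}$. Let $r=M^{15}$, let $l$ be the least odd integer with $1.1^l\ge M+1$, and let $N=(rM)^l$. Let $k$ be the least odd integer with $2^{k-2}\ge2N$. Then $k=O(\log^2M)$, so we may assume $|X|\ge M^k$.

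Since $\sum_{x,y}\Gamma_{xy}^k=\|\sum_xv_x^{\otimes k}\|^2\ge0$, at most $2^{-k}(|X|^2+M^k|X|)\le2^{1-k}|X|^2$ ordered pairs have $\Gamma_{xy}\le-2$. By Tur\'an's theorem, some $2^{k-2}$ indices contain no such pair. We may therefore assume that $|X|=2N$ and $\Gamma_{xy}\in\{0,\pm1\}$ for $x\ne y$.

Let $u_x$ be the projection of $v_x$ onto the span of eigenvectors for the $r$ largest eigenvalues of $\sum_xv_xv_x^{\mathsf T}$. (Take the whole space if its dimension is less than $r$.) The eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$ are nonnegative with sum at most $2MN$, so
\[\sum_{x,y}(\Gamma_{xy}-\ip{u_x}{u_y})^2=\sum_{i>r}\lambda_i^2\le4M^2N^2/r .\]
Call an ordered pair \emph{bad} if $|\Gamma_{xy}-\ip{u_x}{u_y}|>0.1$. There are at most $400M^{-13}N^2$ bad pairs.

Let $Z=\{x:\|u_x\|^2>1.1\}$. As $l$ is odd, the vectors $v_x^{\otimes l}$, $x\in Z$, have Gram matrix $\Gamma|_Z+(\rho^l-\rho)I$. The sum of any $r^l$ or fewer of its eigenvalues is at most $M|Z|+N$. The vectors $u_x^{\otimes l}$ are the projections of the $v_x^{\otimes l}$ onto one subspace of dimension at most $r^l$. Ky Fan's maximum principle gives
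\[(M+1)|Z|\le\sum_{x\in Z}\|u_x\|^{2l}\le M|Z|+N .\]
So we can choose $X'\subseteq X\setminus Z$ with $|X'|=N$.

Pairing with $w$ gives $\sum_{x,y\in X'}\Gamma_{xy}\ge N^2/M$, and the diagonal contributes at most $MN$. Hence at least $N^2/(2M)$ ordered pairs in $X'$ have $\Gamma_{xy}=1$ and are not bad. Thus there are $x\in X'$ and $Y\subseteq X'$ with $|Y|\ge N/(2M)$ and $\ip{u_x}{u_y}\ge0.9$ for $y\in Y$. For $y,y'\in Y$ we have $\|u_y-u_x\|^2\le0.4$, and so
\[\ip{u_y}{u_{y'}}=\ip{u_y-u_x}{u_{y'}-u_x}+\ip{u_x}{u_y+u_{y'}}-\|u_x\|^2\ge-0.4+1.8-1.1=0.3 .\]
Therefore $\Gamma_{yy'}=1$ for distinct $y,y'\in Y$ unless the pair is bad. There are at most $1600M^{-11}|Y|^2$ bad pairs, and Tur\'an's theorem gives a clique in $Y$.
\end{proof}

An \emph{atom} is a function $f=\chi\one_B$, where $B$ is an additive subgroup of $V$ and $\chi:B\to\{\pm1\}$ is a homomorphism. Its \emph{size} is $|B|$, and it is \emph{plain} if $\chi=1$. The transform $\wh f$ takes only the values $0$ and $|B|$, and $\wh f(0)=|B|$ exactly when $f$ is plain. Grouping large cliques into classes, as in the next proof, is an idea of Hoffman \cite{Hof}; see also \cite{KKY}.

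\begin{thm}\label{thm-stab}
There is an absolute constant $C_1$ such that every admissible $F$ with $1\le F(0)=\rho\le M$ can be written as
\[F=f_1+\dots+f_r+G,\qquad r\le\rho,\]
where the $f_i=\chi_i\one_{B_i}$ are distinct atoms permuted by $\fq^*$, $|B_i\cap B_j|\le8M$ for $i\ne j$, and $\sum_x|G(x)|\le\exp(C_1\log^3M)$.
\end{thm}
\begin{proof}
Since $\wh F\ge0$ and $F(-x)=F(x)$, there are real vectors $(v_x)_{x\in V}$ with $\ip{v_x}{v_y}=F(x-y)$.

\emph{Step 1: centres of cliques.} Put $K=M^{10}$. The \emph{centre} of a clique $Y$ is $e=K^{-1}\sum_{y\in Y}v_y$. For $y\in Y$ we have $\ip e{v_y}=\|e\|^2=1+(\rho-1)/K$. The Gram matrix of the vectors $v_y-e$ is $\rho-1$ times an orthogonal projection. Hence $\sum_{y\in Y}\ip w{v_y-e}^2\le M\|w\|^2$ for all $w$. By averaging, given at most $M+1$ vectors $w$ with $\|w\|^2\le M$, there is one $y\in Y$ such that all of them satisfy
\begin{equation}\label{eq-typ}
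|\ip w{v_y}-\ip we|\le M^{-3}.
\end{equation}
Taking $w=v_x$ shows that $\ip{v_x}e$ is within $M^{-3}$ of an integer $f_e(x)$. Note that $f_e=1$ on $Y$. Taking for $w$ another centre $e'$ shows that $\ip e{e'}$ is within $2M^{-3}$ of an integer $[e,e']\in\{0,\pm1\}$. For $\varepsilon=\pm1$,
\begin{equation}\label{eq-class}
[e,e']=\varepsilon\iff f_{e'}=\varepsilon f_e .
\end{equation}
Indeed, the left side gives $\|e'-\varepsilon e\|^2\le5M^{-3}$, so $|\ip{v_x}{e'-\varepsilon e}|\le\sqrt5/M$ for all $x$. The converse follows by averaging $\ip{v_y}{e'}$ over $y\in Y$.

\emph{Step 2: a Bessel inequality.} Let $\mathcal F$ be the set of all functions $\pm f_e$. It is closed under translations and under the action of $\fq^*$. Take at most $M+1$ members of $\mathcal F$, distinct up to sign, that are constant on a nonempty set $S$ with values $\nu_i$. By \eqref{eq-class}, the Gram matrix of the corresponding centres has norm at most $1+3M^{-2}$. The mean of the $v_x$, $x\in S$, has squared norm at most $1+(\rho-1)/|S|$, because $F\le1$ away from $0$. Pairing this mean with the centres gives
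\begin{equation}\label{eq-bessel}
\sum_i\nu_i^2\le(1+4M^{-2})\Big(1+\frac{\rho-1}{|S|}\Big).
\end{equation}
With $S=\{0\}$, this shows that, up to sign, at most $\rho$ members of $\mathcal F$ are nonzero at $0$. For $|S|\ge2M$ it gives $\sum_i\nu_i^2\le1$.

\emph{Step 3: the atoms.} Let $f\in\mathcal F$ with $f(0)\ne0$. Let $B$ be the group of all $z$ with $f(\cdot+z)=\chi(z)f$ for a sign $\chi(z)$. Representatives $z$ of the cosets of $B$ in the support of $f$ give translates $f(\cdot+z)$ that are nonzero at $0$ and distinct up to sign. So there are at most $\rho$ such cosets. The support contains a clique, so $|\ker\chi|\ge K/(2M)\ge2M$. All these translates are constant on $\ker\chi$. By \eqref{eq-bessel} there is only one of them, and $f(0)=\pm1$. Hence $f=\pm\chi\one_B$.

Let $f_1,\dots,f_r$ be the members of $\mathcal F$ with value $1$ at $0$. They are atoms permuted by $\fq^*$, and $r\le\rho$. For $i\ne j$, \eqref{eq-bessel} gives $|\ker\chi_i\cap\ker\chi_j|<2M$, and so $|B_i\cap B_j|\le8M$.

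\emph{Step 4: the remainder.} Let $G=F-\sum_if_i$. Let $e_i$ be a centre or the negative of a centre, chosen so that $\ip{v_x}{e_i}$ rounds to $f_i(x)$. Given a clique $Y$ with centre $e$, choose $y\in Y$ satisfying \eqref{eq-typ} for $v_0,e_1,\dots,e_r$. Then $F(y)=f_e(0)$. By \eqref{eq-class}, $f_i(y)=\varepsilon$ if $f_e=\varepsilon f_i$, and $f_i(y)=0$ if $f_e\ne\pm f_i$. Step 3 now gives $\sum_if_i(y)=f_e(0)$, so $G(y)=0$.

Thus the support of $G$ contains no clique. At each $x$ in this support, one of the $2r+2$ vectors $w=\pm v_0,\pm2e_i$ has $\ip w{v_x}\ge1$. By Lemma \ref{lem-clique}, the support has at most $(2M+2)\exp(C_0\log^3M)$ elements. Finally, $|G|\le2M$.
\end{proof}

\subsection{The Minimum Length}

\begin{thm}\label{thm-length}
For every $q$ there is a constant $C$ with the following property. Let $1\le d<q^{m-1}$, and put
\[D=q^m-qd,\qquad a=\lfloor\log_qD\rfloor,\qquad \beta=(q-1)a-C\log^3m .\]
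Assume that $q$ is prime or that $D\ge m^2q^{m/2}$.
\begin{enumerate}
\item[1)] If an $[n,m,\ge d]$ code has $\rho=(q-1)n-qd+1\le\beta$, then $\rho\ge\ell_m(D)$.
\item[2)] If $\ell_m(D)\le\beta$, then
\[n_q(m,d)=g(m,d)+\frac{\ell_m(D)-\ell(D)}{q-1}.\]
\end{enumerate}
\end{thm}
\begin{proof}
Both parts are empty unless $\beta\ge1$. By taking $C$ large, we may therefore assume that $m$ is large in terms of $q$. Then $\beta\le q^{m/2}$, so 2) follows from 1) and Lemma \ref{lem-SS}.

To prove 1), take $F$ from Lemma \ref{lem-dict} and apply Theorem \ref{thm-stab} with $M=qm$. Fix an integer $\lambda=O_q(\log^3m)$ with
\begin{equation}\label{eq-L}
2^\lambda\ge\max\big(M^4,\ \exp(C_1\log^3M)\big),\qquad\text{and put } L=q^\lambda .
\end{equation}
For $C$ large we have $\rho<(q-1)(a-3\lambda)$. Put $k=a-2\lambda>\lambda$, and call an atom \emph{large} if its size is at least $q^k$.

We claim that if $H$ is obtained from $F$ by subtracting any set of its large atoms, then $\wh H\ge0$. We have $\wh H\ge\wh G\ge-L$. Also $\wh F-\wh H$ is a multiple of $q^k$, because sizes of atoms are powers of $p$. If $\wh H(\xi)<0$, the digits of $\wh F(\xi)$ in positions $\lambda,\dots,k-1$ all equal $q-1$. Then $\ell(\wh F(\xi))>\rho$, contrary to Lemma \ref{lem-digit} with $S=V$. This proves the claim.

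The sizes of the plain atoms sum to $D-\wh G(0)$. So the largest plain atom $\one_B$ satisfies
\begin{equation}\label{eq-B}
|B|\ge(D-L)/M\ge D/(2M),
\end{equation}
and it is large. If $q$ is prime, $B$ is a subspace. If $D\ge m^2q^{m/2}$, then for $\mu\in\fq^*$,
\begin{equation}\label{eq-sub}
|B\cap\mu B|\ge|B|^2/q^m\ge m^4/(4M^2)>8M .
\end{equation}
So $\mu B=B$, and $B$ is again a subspace, now with $|B|>q^{m/2}$. Let $u=\dim B$. The claim gives $q^u\le D$, so $u<m$.

Suppose that $u\ge m/2$, and let $H=F-\one_B$. By \eqref{eq-poisson}, the mean of $\wh H$ on $B^\perp$ is
\begin{equation}\label{eq-mean}
\sum_{x\in B}(F(x)-1)\le\rho-1 .
\end{equation}
By Lemma \ref{lem-digit} with $S=B^\perp$, the number $\wh H(0)=D-q^u$ is a sum of at most $\rho-1$ numbers from $\{q,\dots,q^{m-u}\}$. Adding $q^u$ gives a packing of $D$ with at most $\rho$ terms.

Suppose that $u<m/2$, so that $q$ is prime. Let $H$ be $F$ minus all its large atoms, say $r'$ in number. It is invariant, and $\wh H(0)\le Mq^k+L\le q^a/(2M)\le|B|$. By Lemma \ref{lem-digit}, $\wh H(0)$ is a sum of at most $\rho-r'$ powers of $q$ with positive exponents. Together with the sizes of the large plain atoms, these express $D$ as a sum of at most $\rho$ such powers, each at most $|B|<q^{m/2}$. This is a packing.
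\end{proof}

\begin{example}\label{ex-length}
Let $b\le a<m$ and $s=a+b-m\ge1$. Suppose that $q^a\ge m^2q^{m/2}$ and $q^s+1\le(q-1)a-C\log^3m$. All terms of a packing but the first are at most $q^{m/2}$. So a packing of $q^a+q^b$ with at most $qm$ terms begins with $q^a$, and $\ell_m(q^a+q^b)=q^s+1$. Hence
\[n_q(m,d)=g(m,d)+\frac{q^s-1}{q-1}\qquad\text{for } d=q^{m-1}-q^{a-1}-q^{b-1}.\]
This length is attained by $\CD$ when $h=2$, $(a_1,a_2)=(b,a)$ and $A_1\cup A_2=[m]$.
\end{example}

\begin{remark}\label{rem-sharp}
The main term of $\beta$ is best possible. Let $a=m-1$ and let $B$ be a hyperplane of $V$. The points outside $B$ form an affine space of dimension $a$. The $(q-1)a+1$ points on its coordinate axes meet every affine hyperplane. For any $x$ points $P_i$ outside $B$ that include these, the function
\[F=\one_B+\sum_i\one_{P_i}-q\one_{\{0\}}\]
is admissible, with $\wh F(0)=q^a+(x-1)q$ and $F(0)=x+1-q$. For $x=(q-1)a+1$ and large $m$ we have $\ell_m(\wh F(0))=x>F(0)$. So both parts of Theorem \ref{thm-length} fail if $\beta$ is replaced by $(q-1)a+1$.
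\end{remark}

The following criterion does not assume \eqref{H}.

\begin{cor}\label{cor-all}
Let $\Delta$ be any simplicial complex with $2\le T<q^{m-1}$. Put $D=qT-q$, and define $\beta$ from $D$ as in Theorem \ref{thm-length}. Suppose that one of the following holds:
\begin{enumerate}
\item[1)] $\ell_m(D)=\ell(D)$;
\item[2)] $\min(\rho_\Delta-q,\ell_m(D))\le\beta$, and $q$ is prime or $D\ge m^2q^{m/2}$.
\end{enumerate}
Then $\CD$ is distance-optimal if and only if $\rho_\Delta<\ell_m(D)+q$.
\end{cor}
\begin{proof}
We use \eqref{eq-comp}. If $\ell_m(D)\le\rho_\Delta-q$, a better code exists by Lemma \ref{lem-SS} in case 1), and by part 2) of Theorem \ref{thm-length} in case 2). Otherwise a better code is excluded by the Griesmer bound in case 1), and by part 1) of Theorem \ref{thm-length} in case 2).
\end{proof}

\section{Optimal linear codes for $h=2$}\label{sec5}

We now treat the case left out of Theorem \ref{thm-main}.

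\begin{thm}\label{thm-two}
For every $q$ there is a constant $C$ with the following property. Let $\Delta$ satisfy \eqref{H} with $h=2$. Put $b=a_1$, $a=a_2$, $t=|A_1\cap A_2|$ and $s=a+b-m$, and assume $s\ge2$. Define
\[j=\frac{q^t-q^s}{q-1},\qquad \kappa=\min(m-a,\ a-q^{s-1}).\]
\begin{enumerate}
\item[1)] If $j\ge\kappa$, then $\CD$ is not distance-optimal. This is always the case when $q^t\ge qa$.
\item[2)] If $q^t\le(q-1)a-C\log^3m$, then $\CD$ is distance-optimal if and only if $j<m-a$.
\item[3)] If $q^a\ge m^2q^{m/2}$ and $j\le\kappa-C\log^3m$, then $\CD$ is distance-optimal.
\end{enumerate}
\end{thm}
\begin{proof}
Put $c=m-a$, so that $b=c+s$. Here $t\ge s$ and $\rho_\Delta=q^t+1$, and \eqref{eq-comp} becomes
\[D=q^a+q^b-q,\qquad \rho=q^t+1-q .\]
The least number of terms in a packing of $D$ that begins with $q^a$ is
\begin{equation}\label{eq-r0}
r_0=q^s+(q-1)(c-1),\qquad\text{and}\qquad r_0\le\rho\iff j\ge c .
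\end{equation}
Also $j+q^{s-1}=q^{s-1}+\dots+q^{t-1}\ge q^{t-1}$, which gives the last sentence of 1).

1). If $j\ge c$, apply Lemma \ref{lem-SS}, noting that $r_0\le q^{s+c}\le q^a$.

Now let $j\ge a-q^{s-1}$, and let $\theta$ be a primitive element of $\F_{q^a}$. A random $c$-dimensional subspace of the quotient space $\F_{q^a}/\fq$ contains a given nonzero vector with probability less than $q^{c-a+1}\le q^{1-s}$. Hence there is a subspace $W$ of dimension $c+1$, with $\fq\subseteq W\subseteq\F_{q^a}$, such that $W\setminus\fq$ contains none of the elements $(\theta^i-1)^{-1}$, $1\le i<q^{s-1}$. Identify $V$ with $\F_{q^a}\oplus(W/\fq)$. Let $B$ be the first summand, and put
\[B_i=\{(\theta^iw,\ w+\fq):w\in W\},\qquad P_i=B_i\cap B=\fq\theta^i .\]
The sets $B_i\setminus B$, $0\le i<q^{s-1}$, are disjoint. Indeed, a common element for $i>i'$ would give $\theta^iw=\theta^{i'}(w+\mu)$ with $w\in W\setminus\fq$ and $\mu\in\fq$. Then $\mu\ne0$ and $(\theta^{i-i'}-1)^{-1}=w/\mu\in W\setminus\fq$, a contradiction.

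Put $e=\max(a,q^{s-1})$ and
\[F=\one_B+\sum_{0\le i<q^{s-1}}\one_{B_i}-\sum_{0\le i<e}\one_{P_i}+q(e-1)\one_{\{0\}} .\]
Then $F\le1$ away from $0$, and
\[\wh F(\xi)=\wh\one_B(\xi)+\sum_{0\le i<q^{s-1}}\wh\one_{B_i}(\xi)+q\big(|\{0\le i<e:\xi\notin P_i^\perp\}|-1\big).\]
The points $P_0,\dots,P_{a-1}$ span $B$. So the last term is negative only on $B^\perp$, where the first term is $q^a$. Thus $F$ is admissible, and $\wh F(0)=D$. Since $e\le j+q^{s-1}$, we have $F(0)=1+q^{s-1}+(q-1)e-q\le\rho$. Lemma \ref{lem-dict} gives a code of larger minimum distance that is no longer than $\CD$.

In 2) and 3) we may assume that $m$ is large, by taking $C$ large.

2). By 1), it suffices to prove optimality when $j<c$. If $q^a<m^2q^{m/2}$, then $b>c>a-4\log_qm$, so $q^t\le(q-1)b$. Then $\rho\le(q-1)(b-1)<\ell(D)$, and the Griesmer bound applies. If $q^a\ge m^2q^{m/2}$ and a better code exists, Theorem \ref{thm-length} gives a packing of $D$ with at most $\rho\le qm$ terms. Its terms after the first sum to at most $qm\,q^{m/2}<q^a/2$. Since $q^a\le D<2q^a$, the first term is $q^a$. This contradicts \eqref{eq-r0}.

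3). Suppose that $F$ is admissible with $F(0)=\rho$ and $\wh F(0)=D$. As $j<\kappa$, we have $\rho<q^t<qm$. Apply Theorem \ref{thm-stab} with $M=qm$, and take $\lambda$ and $L$ from \eqref{eq-L}. For $C$ large, $\kappa\ge j+6\lambda$.

By \eqref{eq-B} and \eqref{eq-sub}, the largest plain atom is $\one_B$ for a subspace $B$ with $|B|\ge q^a/(2M)$. Every other atom has size at most $8Mq^m/|B|\le16M^2q^c$. Moreover $q^b\le Mq^c$ and $L\le q^c\le q^a/m^4$. Evaluating $\wh F(0)$ gives $\big||B|-q^a\big|\le18M^3q^c<q^a/2$, so $|B|=q^a$.

If $\wh F\ge q^a$ on $B^\perp$, then Lemma \ref{lem-digit} applied to $F-\one_B$ on $B^\perp$, together with \eqref{eq-mean}, gives $r_0\le\rho$. This is contrary to \eqref{eq-r0}. So we can fix $\xi\in B^\perp$ with $\wh F(\xi)<q^a$.

Let $I$ index the atoms other than $\one_B$ of size at least $q^c/M$, and put $H=F-\one_B-\sum_{i\in I}f_i$. Then $H$ is invariant, $q\mid\wh H(0)$, $\wh H\ge-L$ and $\wh H(\xi)<0$. Let $Z$ be the union of $B^\perp$ and the supports of the $\wh f_i$, $i\in I$. Outside $Z$ we have $\wh H=\wh F\ge0$. We shall choose a subspace $Y\subseteq B$ and bound the mean of $\wh H$ on $Y^\perp$ in two incompatible ways.

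The plain atoms in $I$ have total size at least $q^b-q-L-q^c\ge(q^s-2)q^c$. Since $|B_i\cap B|\ge|B_i|/q^c$, the numbers $|B_i\cap B|$ for these atoms sum to at least $q^s-2$.

Consider the $\fq^*$-orbit of one such $B_i$. Its stabilizer together with $0$ is a subfield $\F_{q_0}$. Let $e$ be the dimension of $B_i\cap B$ over $\F_{q_0}$. The intersections of $B$ with the members of the orbit span an $\fq$-space of dimension at most $e\le\log_2(8M)\le\lambda$. Their sizes sum to $q_0^e(q-1)/(q_0-1)\ge qe$.

Select such orbits one at a time until the selected numbers $|B_i\cap B|$ sum to at least $q^s-2$. Let $Y$ be the span of the selected intersections. Bounding the last orbit separately gives $\dim Y\le q^{s-1}+\lambda$. Every atom has a nonnegative sum over $Y$. So by \eqref{eq-poisson}, the mean of $\wh H$ on $Y^\perp$ is
\begin{equation}\label{eq-upper}
\sum_{x\in Y}H(x)\le\rho-1-(q^s-2)\le(q-1)j .
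\end{equation}

The density of $B^\perp$ in $Y^\perp$ is $q^{\dim Y-a}\le Lq^{-\kappa}$. For $i\in I$, the mean of $\wh f_i$ on $Y^\perp$ is at most $|B_i\cap B|\le8M$, so its support has density at most $8M^2q^{-c}$ there. Thus $Z$ has density at most $2Lq^{-\kappa}$ in $Y^\perp$. As $\xi\in Z$, the same bound holds in $Y^\perp\setminus\{\xi\}$.

Let $S$ be a uniformly random affine subspace of $Y^\perp$ through $\xi$ of dimension $k=\kappa-4\lambda$. Note that $\lambda\le k\le c\le\dim Y^\perp$. The set $S\setminus\{\xi\}$ meets $Z$ with probability at most $2L^{-3}$. When it does not, part 2) of Lemma \ref{lem-digit} shows that the mean of $\wh H$ on $S$ is at least $(q-1)(k-\lambda)-1$. This mean is always at least $-L$. Its expectation $E$ therefore satisfies
\[E\ge(q-1)(\kappa-5\lambda)-2>(q-1)j\ge0 .\]
Now $E$ is a convex combination of $\wh H(\xi)<0$ and the mean of $\wh H$ on $Y^\perp\setminus\{\xi\}$, so the latter is positive. The weight of $\wh H(\xi)$ in this combination is $q^{-k}\ge|Y^\perp|^{-1}$. Hence the mean of $\wh H$ on $Y^\perp$ is at least $E$, contrary to \eqref{eq-upper}.
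\end{proof}

\begin{example}\label{ex-new}
Fix $q$ and $s\ge2$, and let $A_1=\{m-s,\dots,m\}$ and $A_2=[m-1]$. Then $\CD$ is a
\[[\,q^{m-1}-q^s,\ m,\ q^{m-1}-q^{m-2}-q^s\,]\]
code with $j=0$. It is distance-optimal for all large $m$, by part 2). Here $n-g(m,d+1)=(q^s-q)/(q-1)-s$, which is nonnegative and unbounded in $s$. So \eqref{eq-cond} is not necessary for $h=2$, over any finite field.
\end{example}

\begin{remark}\label{rem-open}
A triple $(a,b,t)$ not decided by Theorems \ref{thm-main} and \ref{thm-two} satisfies
\[(q-1)a-C\log^3m<q^t<qa,\]
and either $m/2<a<m/2+2\log_qm$ or $j<\kappa<j+C\log^3m$. This leaves $O_q(1)$ values of $t$, then $O_q(\log m)$ values of $s$, and then $O_q(\log^3m)$ values of $a$. So $O_q(\log^4m)$ of the order of $m^3$ triples remain.

The criterion $j<\kappa$ does not hold for all of them. If $(q-1)a<q^s<qa$, the code of Example \ref{ex-new} has $j<\kappa$. Yet Remark \ref{rem-sharp} with $x=q^s$ shows that it is not distance-optimal.
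\end{remark}

\section{A comparison with earlier work}\label{sec6}

\begin{itemize}
\item The distance-optimality condition of \cite[Theorem 1]{Hu}, which extends the binary results of \cite{HLL}, is proved there to be sufficient under \eqref{H}. Theorem \ref{thm-main} proves the converse for $h\ne2$. Theorem \ref{thm-two} gives optimal codes that fail the condition, and Corollary \ref{cor-all} dispenses with \eqref{H} in the stated ranges.

\item Chen \cite{Chen} and Wang, Chen and Wu \cite{WCW} construct optimal codes with positive Griesmer defect. The criteria in \cite[Theorems 2.3 and 3.3]{WCW} are instances of $n<g(k,d+1)$. In Example \ref{ex-new} this inequality fails by an arbitrarily large amount.

\item Helleseth \cite{Hel} showed that binary Griesmer codes with $d\le2^{k-1}$ are of Solomon--Stiffler or Belov type, and Hamada \cite{Ham} characterized classes of $q$-ary Griesmer codes. These are exact results for defect zero. Theorem \ref{thm-stab} has an error term, but it applies to every $q$ and to positive defect.

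\item Exact values of $n_q(k,d)$ slightly above the Griesmer bound are known for various families; see, for example, \cite{DM,Che,KM}. We know of no earlier result that, like Theorem \ref{thm-length}, gives exact values with $d<q^{m-1}$ in a range where the defect grows linearly with $m$.

\item Green and Sanders \cite{GS} write Boolean functions of small spectral norm as signed sums of subgroup indicators. Theorem \ref{thm-stab} is in the same spirit. The conditions $\wh F\ge0$ and $F\le1$ away from $0$ reduce the number of terms to $F(0)$, at the price of a quasi-polynomial remainder.
\end{itemize}

\section{Concluding remarks}\label{sec7}

We have obtained the following results.
\begin{itemize}
\item Under \eqref{H}, the distance-optimal codes $\CD$ with $h\ne2$ are determined for all $q$ and $m$.
\item For $h=2$ there are further distance-optimal codes, and optimality is decided apart from $O_q(\log^4m)$ parameter triples for each $m$.
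\item Deleting disjoint subspaces gives a shortest code whenever $\ell_m(D)\le(q-1)\lfloor\log_qD\rfloor-C\log^3m$, provided that $q$ is prime or $D\ge m^2q^{m/2}$. The main term of this range cannot be improved.
\end{itemize}
We have not settled all the triples of Remark \ref{rem-open}, nor the complexes that satisfy neither \eqref{H} nor the conditions of Corollary \ref{cor-all}. We have also not computed the constants $C$. It would be useful to know whether the error term $C\log^3m$ in Theorem \ref{thm-length} can be replaced by a constant depending only on $q$.

\begin{thebibliography}{99}
\bibitem{BaS} S. Ball and O. Serra, ``Punctured combinatorial Nullstellens\"atze,'' \emph{Combinatorica}, vol. 29, 2009.
\bibitem{BLS} B. I. Belov, V. N. Logachev and V. P. Sandimirov, ``Construction of a class of linear binary codes achieving the Varshamov--Griesmer bound,'' \emph{Probl. Inf. Transm.}, vol. 10, 1974.
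\bibitem{BS} A. E. Brouwer and A. Schrijver, ``The blocking number of an affine space,'' \emph{J. Combin. Theory Ser. A}, vol. 24, 1978.
\bibitem{Bru} A. A. Bruen, ``Polynomial multiplicities over finite fields and intersection sets,'' \emph{J. Combin. Theory Ser. A}, vol. 60, pp. 19--33, 1992.
\bibitem{CH} S. Chang and J. Y. Hyun, ``Linear codes from simplicial complexes,'' \emph{Des. Codes Cryptogr.}, vol. 86, 2018.
\bibitem{CXH} B. Chen, Y. Xu, Z. Hu, N. Li and X. Zeng, ``Optimal linear codes with few weights from simplicial complexes,'' arXiv:2407.10074.
\bibitem{Chen} H. Chen, ``Griesmer and optimal linear codes from the affine Solomon--Stiffler construction,'' arXiv:2406.10825.
\bibitem{Che} E. J. Cheon, ``The non-existence of Griesmer codes with parameters close to codes of Belov type,'' \emph{Des. Codes Cryptogr.}, vol. 61, 2011.
\bibitem{DHL} L. Deng, Z. Hu and N. Li, ``Four classes of few-weight linear codes over $u\fq+u^2\fq+u^3\fq$ from simplicial complexes,'' arXiv:2611.34362.
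\bibitem{DM} S. M. Dodunekov and N. L. Manev, ``Minimum possible block length of a linear binary code for some distances,'' \emph{Probl. Inf. Transm.}, vol. 20, pp. 8--14, 1984.
\bibitem{GS} B. Green and T. Sanders, ``Boolean functions with small spectral norm,'' \emph{Geom. Funct. Anal.}, vol. 18, 2008.
\bibitem{Gri} J. H. Griesmer, ``A bound for error-correcting codes,'' \emph{IBM J. Res. Develop.}, vol. 4, pp. 532--542, 1960.
\bibitem{Ham} N. Hamada, ``A characterization of some $[n,k,d;q]$-codes meeting the Griesmer bound using a minihyper in a finite projective geometry,'' \emph{Discrete Math.}, vol. 116, pp. 229--268, 1993.
\bibitem{Hel} T. Helleseth, ``A characterization of codes meeting the Griesmer bound,'' \emph{Inform. Control}, vol. 50, 1981.
\bibitem{Hill} R. Hill, ``Optimal linear codes,'' in \emph{Cryptography and Coding II}, Oxford Univ. Press, 1992.
\bibitem{Hof} A. J. Hoffman, ``On spectrally bounded graphs,'' in \emph{A Survey of Combinatorial Theory}, North-Holland, 1973.
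\bibitem{Hu} Z. Hu, Y. Xu, N. Li, X. Zeng, L. Wang and X. Tang, ``New constructions of optimal linear codes from simplicial complexes,'' \emph{IEEE Trans. Inf. Theory}, vol. 70, 2024; arXiv:2305.07206.
\bibitem{HLL} J. Y. Hyun, J. Lee and Y. Lee, ``Infinite families of optimal linear codes constructed from simplicial complexes,'' \emph{IEEE Trans. Inf. Theory}, vol. 66, pp. 6762--6773, 2020.
\bibitem{Jam} R. E. Jamison, ``Covering finite fields with cosets of subspaces,'' \emph{J. Combin. Theory Ser. A}, vol. 22, 1977.
\bibitem{JMTZ} Z. Jin, A. Milojevi\'c, I. Tomon and S. Zhang, ``From small eigenvalues to large cuts, and Chowla's cosine problem,'' arXiv:2509.03490.
\bibitem{KM} Y. Kageyama and T. Maruta, ``On the geometric constructions of optimal linear codes,'' \emph{Des. Codes Cryptogr.}, vol. 81, 2016.
\bibitem{KKY} H. K. Kim, J. H. Koolen and J. Y. Yang, ``A structure theory for graphs with fixed smallest eigenvalue,'' \emph{Linear Algebra Appl.}, vol. 504, 2016.
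\bibitem{SS} G. Solomon and J. J. Stiffler, ``Algebraically punctured cyclic codes,'' \emph{Inform. Control}, vol. 8, pp. 170--179, 1965.
\bibitem{WCW} Y. Wang, H. Chen and X. Wu, ``Optimal codes with positive Griesmer defects, related optimal and almost optimal LRC codes,'' arXiv:2605.11431.
\bibitem{WLH} Y. Wu, C. Li and J. Y. Hyun, ``A survey on codes from simplicial complexes,'' arXiv:2409.16310.
\end{thebibliography}

\end{document}
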